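# Robust excitability with any number of pulses in optically injected quantum dot lasers

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that the three-dimensional model of an optically injected quantum dot laser supports excitable responses with any prescribed number of intensity pulses. Fix a linewidth enhancement factor $\alpha\ge1.2$ and an integer $M$. For gain close to threshold, slow carrier decay and fast carrier capture, one saddle-node line contains windows of central homoclinic orbits with exactly $n$ pulses for every $n=2,\dots,M$. For large $n$ the windows are equally spaced in injection amplitude, with an explicit spacing, and are separated by gaps in which the saddle-node coexists with a periodic orbit. At $\alpha=1.2$ they occupy more than a third of this part of the line.

## 1. Introduction

An injected laser near the edge of its locking region is a standard excitable system. At weak injection it obeys the Adler equation [1]. The locked state then disappears in a saddle-node on an invariant circle, and a perturbation above threshold triggers one pulse.

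Responses with several pulses require more than the phase. Using numerical continuation in the conventional rate equations, Wieczorek, Krauskopf and Lenstra [2,3] found them in tongues bounded by $n$-homoclinic curves inside the homoclinic teeth. Goulding *et al.* [4] observed single and double pulses in a quantum dot laser. Melnik, Rasskazov and Huyet [5] reproduced both by continuation in a three-dimensional model. There the double pulses arise from a central saddle-node homoclinic orbit. They therefore occur along a whole segment of the locking boundary, which makes them robust.

Later work measured the phase slips [6], contrasted quantum dot and quantum well devices [7], and obtained the stability diagram of the locked states analytically [8]. Longer pulse sequences have been triggered by strong perturbations, with a random count that depends on the perturbation [9]. Recent exact results concern local bifurcations [10]. We know of no proof that the robust double pulses of [5] exist, and of no extension of them to arbitrary pulse number.

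This paper gives both, in an asymptotic regime of the same model. The mechanism relies on the finite gain of the dots. When the intensity drops, the dots fill up and the surplus carriers are stored in the surrounding well. The field then beats against the injected light with growing amplitude until the store is empty. Each beat is one pulse.

Section 2 introduces the model and its fast capture limit. Section 3 states the main theorem and reduces it to an explicit integral. Section 4 proves it for every $n$, and Section 5 describes how the windows follow one another. The limit is justified in the Appendix. No simulations are used.

## 2. Model

The equations of [5] for the field $E$ and the carrier population $N$ are

$$
\begin{aligned}
\dot E&=\frac12\Big(g\frac{N-1}{N+|E|^2+1}-1\Big)(1+i\alpha)E+\sqrt{S_i}+i\Delta E,\\
\dot N&=\eta\Big(-N+P-BN\frac{|E|^2+2}{N+|E|^2+1}\Big).
\end{aligned}\tag{1}
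$$

The control parameters are the injection strength $S_i$ and the detuning $\Delta$. The product $\eta B$ is the ratio of the capture rate to the photon decay rate. We write $J=P/B$ and assume $J>2$. Reference [5] uses $\alpha=1.2$, $J\approx4.2$, $g\approx1.017$, $\eta\approx0.0017$ and $\eta B\approx1.7$.

As in [8], we treat $g-1$ as small. Put

$$
\kappa=\sqrt{\frac{S_i}{J-2}},\quad h=\frac{g-1}{2\kappa},\quad D=\frac\Delta\kappa,\quad \ell=\frac\eta\kappa,\quad \varepsilon=\frac{\kappa}{\eta B},\quad b=\frac1{J-2},
$$

and use the variables $z=\sqrt b\,E$, $m=bN$, $Z=\varepsilon m$ and $\tau=\kappa t$. With primes denoting $d/d\tau$, Eqs. (1) become exactly

$$
\begin{aligned}
z'&=(1+i\alpha)\Big(h-\frac{gu}{2\kappa}\Big)z+iDz+1,\\
Z'&=1-|z|^2-\ell Z+(|z|^2+b)u,\qquad u=\frac{|z|^2+2b}{m+|z|^2+b}.
\end{aligned}\tag{2}
$$

As $\varepsilon\to0$, two regimes appear. If the store is empty, $Z=0$, then $|z|\ge1$ and the field obeys the planar equation

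$$
z'=(1+i\alpha)\Big(h-\frac g{2\kappa}\,\frac{|z|^2-1}{|z|^2+b}\Big)z+iDz+1.\tag{3}
$$

If $Z>0$, then $u=0$ and the field equation is linear:

$$
z'=\big(h+i(D+\alpha h)\big)z+1,\qquad Z'=1-|z|^2-\ell Z.\tag{4}
$$

Write $z=Re^{i\varphi}$, $\Omega=\sqrt{1+\alpha^2}$ and $\varphi_s=\arcsin(1/\Omega)$. In both regimes the phase $\Psi=\varphi-\alpha\ln R$ satisfies

$$
\Psi'=D-\frac\Omega R\cos(\varphi-\varphi_s).\tag{5}
$$

## 3. Equilibria and homoclinic loops

Consider a nondegenerate saddle-node whose other two eigenvalues have negative real parts. It has one outgoing branch. This branch is a *central homoclinic orbit* if it returns to the equilibrium outside the strong stable manifold.

Let $I_s$ be the intensity of the equilibrium, and fix $\rho>0$. We call a central homoclinic orbit an *$n$-pulse loop* if $|E|^2$ rises along it from below $(1-\rho)I_s$ to above $(1+\rho)I_s$ exactly $n$ times.

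**Theorem 1.** *Let $\alpha\ge6/5$ and $M\ge2$. There are $\rho>0$ and compact intervals $H_2,\dots,H_M\subset(0,1/5)$ of positive length with the following property. For each $J>2$ there are $\delta_0,\ell_0>0$, and for each $g\in(1,1+\delta_0)$ there is $C_0$, such that whenever*

$$0<\eta<\ell_0(g-1),\qquad \eta B>C_0,\qquad P=JB,$$

*system (1) has a smooth saddle-node curve with $\Delta>0$ that carries an $n$-pulse loop at every point of the window*

$$\sqrt{S_i}=\frac{(g-1)\sqrt{J-2}}{2h},\qquad h\in H_n,\qquad n=2,\dots,M.$$

Since $\rho$ does not depend on $g$, the pulses keep a finite size as $g\to1$.

The detuning unfolds the saddle-node generically, so the saddle-node homoclinic theorem [11, 12] applies along each window. On the locked side, the loop is replaced by the two branches of the unstable manifold of a saddle, both ending at the stable node. The long branch makes $n$ pulses, so the laser is $n$-pulse excitable in an open region of the $(S_i,\Delta)$ plane. On the unlocked side there is a unique limit cycle near the loop. It is stable and has $n$ pulses per period.

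### The limiting response

Let $0<h<1$ and let $\kappa,\ell\to0$. Equation (3) pins $R$ to $1$, and (5) becomes the Adler equation, with a saddle-node at $D=\Omega$, $\varphi=\varphi_s$. The outgoing branch follows the circle $R=1$ until the maximal gain can no longer hold it there. This happens when $h+\cos\varphi=0$, that is, at $\varphi=\pi/2+\beta$ with $\sin\beta=h$. Equation (4) then takes over.

Define

$$
s=\cos\beta,\quad \omega=\Omega+\alpha h,\quad v=\omega-s,\quad \sigma=\tan\chi=\frac h\omega,\quad L^2=h^2+\omega^2=1+v^2+2vs .
$$

Measure time from this point by $\Theta=\omega\tau$. The solution of (4) is the spiral

$$
z=\frac{ie^{i\chi}}L\big(1+xe^{i\theta}\big),\qquad x=ve^{\sigma\Theta},\qquad\theta=\beta+\Theta.\tag{6}
$$

Integrating $Z'=1-|z|^2$ gives, for $W=\omega L^2Z/v$,

$$
W(\Theta)=\Theta\big(2s-A(\Theta)\big)-2\cos\chi\,\big[e^{\sigma\Theta}\sin(\theta+\chi)-\sin(\beta+\chi)\big],\tag{7}
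$$

where

$$
A(\Theta)=v\Big(\frac{e^{2\sigma\Theta}-1}{2\sigma\Theta}-1\Big).
$$

The store empties at the first positive zero of $W$, which we call the *release*. It is *regular* if the modulus $R_r$ of $z$ at that moment exceeds $1$. The field then relaxes to $R=1$ at constant $\Psi$. We call this value $\Psi_r$ the *landing phase*.

**Proposition.** *Let $h$ range over a compact subset of $(0,1)$ on which the release is regular. Take $\kappa$ and $\ell$ small, and then $\varepsilon$ small, depending on $\kappa$. System (2) has a saddle-node at a detuning $D$ close to $\Omega$, and the following hold.*

*(a) If $\Psi_r\in(-\pi/2,\varphi_s)$ modulo $2\pi$, its outgoing branch is a central homoclinic orbit. Up to a change of time, $|z|$ along it is uniformly close to the profile made of the constant $1$, the modulus of (6) up to the release, and a monotone descent to $1$.*

*(b) If $\Psi_r\in(\varphi_s,\pi/2)$ modulo $2\pi$, the outgoing branch does not return to the equilibrium, and there is a periodic orbit.*

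The proof is in the Appendix.

## 4. Loops with $n$ pulses

**Lemma.** *For every $\alpha\ge6/5$ and $n\ge2$ there is $h_n\in(0,1/5)$ for which the release is regular and $\Psi_r\in(-\pi/2,\varphi_s)$. Before the release, $|z|$ has exactly $n$ minima, all below $1$, separated by $n-1$ maxima, all above $1$.*

The final rise to $R_r>1$ is the $n$th pulse. All these conditions are open in $h$. Theorem 1 therefore follows from the Lemma and part (a) of the Proposition, with $H_n$ a small interval around $h_n$ and $\rho$ small.

*Proof of the Lemma.* We shall place the release at

$$\Theta_n=2\pi n-\pi/4-\beta-\chi .$$

Write $\nu=\sigma\Theta_n$, $Y=e^\nu$, $X=vY$ and $k=X-v$. For $\alpha\ge6/5$ and $0<h\le1/5$ we have

$$
\begin{gathered}
\Omega\ge1.562,\quad s\ge0.979,\quad v\ge0.562+1.2h,\quad \chi\le\sigma\le\min(0.111,\,0.641h),\\
\sin(\beta+\chi)\le0.31,\quad\Theta_n\ge11.46 .
\end{gathered}
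$$

We use two properties of $A$. First, the Taylor series give $1\le(\sinh y)/y\le(2+\cosh y)/3$, and hence

$$
x-v\le A(\Theta)\le(x-v)+\frac{(x-v)^2}{6v}.\tag{8}
$$

Second, $A(\Theta)=v\sigma\Theta\,K(2\sigma\Theta)$, where

$$
K(y)=2\int_0^1(1-c)e^{yc}\,dc=1+\frac y3+\frac{y^2}{12}+\frac{y^3}{60}+\cdots .
$$

The function $K$ is log-convex, so $(\ln K)'\ge1/3$ for $y\ge0$.

**Step 1: choice of $h_n$.** By (7), $W(\Theta_n)=\Theta_n\big(Q-A(\Theta_n)\big)$, where

$$
Q=2s+\frac{\cos\chi}{\Theta_n}\big(\sqrt2\,Y+2\sin(\beta+\chi)\big).
$$

Since $1/\Theta_n=\sigma/\nu$,

$$
\nu\big(A(\Theta_n)-Q\big)\ge v\Big(\frac{Y^2-1}2-\ln Y\Big)-2\ln Y-\sigma(\sqrt2\,Y+0.62).
$$

At $Y=3.6$ the right side exceeds $4.699(0.562+1.2h)-2.562-3.67h>0$, and it increases with $Y$ for $Y\ge3.6$. Thus $W(\Theta_n)<0$ whenever $Y\ge3.6$. If $Y<3.6$, convexity gives $Y\le1+2.03\nu$, and so

$$
Q\le2s+0.178+2.88\,\sigma.\tag{9}
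$$

Take $h=1/5$ and put $p=1/\omega\le0.555$. If $Y<3.6$, then (9) gives $Q\le2.138+0.576p$, whereas

$$
A(\Theta_n)\ge A(11.46)\ge2.292(1-p)\big(1+1.5p+1.5p^2+1.5p^3\big)\ge2.292(1+0.24p)>Q.
$$

So $W(\Theta_n)<0$ at $h=1/5$ in either case. As $h\to0$, $W(\Theta_n)$ tends to $2\Theta_n+\sqrt2>0$. It therefore vanishes at some $h_n\in(0,1/5)$, which we now fix. At this value $Y<3.6$ and $A(\Theta_n)=Q$. By (8) and (9), $k\le Q\le2.5$.

**Step 2: the store before $\Theta_n$.** For $0<\Theta<\Theta_n$ put

$$d=\Theta_n-\Theta,\qquad r=\Theta/\Theta_n,\qquad w=re^{-2\nu(1-r)/3}.$$

The bound on $(\ln K)'$ gives $A(\Theta)\le wQ$. The inequality $1-e^{-y}\ge ye^{-y}$ gives $1-w\ge(1-r)(1+2\nu w/3)$. Hence

$$
\Theta\big(2s-A(\Theta)\big)\ge2r\Big[sd\Big(1+\frac{2\nu w}3\Big)-w\cos\chi\Big(\frac Y{\sqrt2}+\sin(\beta+\chi)\Big)\Big].\tag{10}
$$

If $d\ge2.24$, the bracket is at least $2.19+1.46\nu w-w(1.02+1.44\nu)>0$. Thus

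$$
A(\Theta)<2s\quad\text{whenever } d\ge2.24.\tag{11}
$$

**Step 3: peaks and troughs.** The derivative of $|z|^2$ has the sign of $G=\sigma(x+\cos\theta)-\sin\theta$. Up to $\Theta_n$ we have $\sigma x\le\sigma(v+2.5)\le0.48$. At a zero of $G$ it follows that $|\sin\theta|\le0.6$ and $|\cos\theta|\ge0.8$, while $|dG/d\theta+\cos\theta|\le0.12$.

Also $G<0$ at $\theta\equiv\pi/2$ and $G>0$ at $\theta\equiv3\pi/2$. So each turn has exactly one maximum, with $\cos\theta>0$, and one minimum, with $\cos\theta<0$. The first maximum is the starting point $\theta=\beta$, and $\Theta_n$ lies on the rising flank after the $n$th minimum.

At $\theta=2\pi j+\beta$ with $j\ge1$ we have $|z|>|1+ve^{i\beta}|/L=1$. At $\theta=(2j+1)\pi$ with $0\le j<n$ we have $d\ge3\pi/4-\chi>2.24$. There (8) and (11) give $x<v+2s\le L+1$, so $|z|=|x-1|/L<1$. The maxima and minima are therefore as claimed.

**Step 4: $\Theta_n$ is the first zero.** The function $W$ is positive for small $\Theta>0$. It is decreasing at $\Theta_n$, because $|z|>1$ there (Step 5). It suffices to show that $W>0$ at its local minima in $(0,\Theta_n)$. These are the downward crossings of $|z|=1$, so by Step 3 they have $\Theta>2\pi$ and $d>2.24$.

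Note that $\sin(\theta+\chi)=-\sin(d+\pi/4)$. If this is not positive, then $W>0$ by (7) and (11). Suppose it is positive, so that $d>3\pi/4$.

If $r\le1/2$, then $w\le1/2$, and $A(\Theta)\le wQ$ gives

$$
W\ge2s\Theta(1-w)-\sqrt2\,rwY-2Y^r>6.15-1.28-3.8>0 .
$$

If $r>1/2$, then $0.32\le w\le1$, and (7) and (10) give

$$
\frac W{2r}\ge sd\Big(1+\frac{2\nu w}3\Big)+\frac{e^{r\nu}}r\sin\Big(d+\frac\pi4\Big)-\frac{we^\nu}{\sqrt2}.\tag{12}
$$

Regard $\nu\in[0,\ln3.6]$ and $w\in[0.32,1]$ as independent. The right side is concave in $\nu$ and affine in $w$, so it is enough to check the corners. For $1/2\le r\le1$, the factor $e^{r\nu}/r$ is at most $2$ at $\nu=0$ and at most $3.8$ at $\nu=\ln3.6$. Minimising over $d\ge3\pi/4$ gives, for $0<c_1<c_2$,

$$
c_1d+c_2\sin\Big(d+\frac\pi4\Big)\ge c_1\Big(\frac{3\pi}4+\arccos\frac{c_1}{c_2}\Big)-\sqrt{c_2^2-c_1^2}.\tag{13}
$$

The corners give the following bounds.

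| $(\nu,w)$ | $c_1$ | $c_2$ | right side of (13) | $we^\nu/\sqrt2$ |
|---|---|---|---|---|
| $(0,\text{any})$ | 0.979 | 2 | $>1.59$ | $<0.71$ |
| $(\ln3.6,\ 0.32)$ | 1.245 | 3.8 | $>0.88$ | $<0.82$ |
| $(\ln3.6,\ 1)$ | 1.81 | 3.8 | $>2.86$ | $<2.55$ |

In each case the right side of (12) is positive.

**Step 5: the landing phase.** We have $A(\Theta_n)\ge2s$. If $k\le1.4s$, then (8) and $v\ge0.562$ would give $A(\Theta_n)<1.99s$. Hence $k>1.4s$ and $X>\omega+0.391$.

At $\Theta_n$,

$$z=\frac{e^{i\pi/4}}L\big(X+e^{i\gamma}\big),\qquad\gamma=\frac\pi4+\chi,$$

with $\cos\gamma\ge0.624$ and $\sin\gamma\le0.782$. Therefore

$$\Psi_r=\pi/4+\vartheta-\alpha\ln R_r,\qquad\vartheta=\arg(X+e^{i\gamma})>0.$$

Since $L\le\omega+0.012$, we have $R_r\ge(\omega+1.015)/(\omega+0.012)>1$. The inequality $\ln R\ge2(R-1)/(R+1)$ then gives $\ln R_r\ge1/(\omega+0.52)$.

Put $q=1/\Omega\le0.641$ and $c=\alpha/\Omega=\sqrt{1-q^2}\ge1-0.57q^2$. Using $\omega\le\Omega+\alpha/5$, we obtain

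$$
\alpha\ln R_r\ge\frac c{1+c/5+0.52q}\ge\frac56-\frac56\cdot\frac{0.52q+0.57q^2}{1.2+0.44q}\ge0.833-0.362q-0.267q^2.
$$

Moreover $\varphi_s\ge q$ and $\vartheta\le0.782q/(1+q)\le0.782q-0.469q^2$. Adding these,

$$
\alpha\ln R_r+\varphi_s-\vartheta\ge0.833-0.144q+0.202q^2>0.8>\pi/4 .
$$

This is $\Psi_r<\varphi_s$. In the other direction, (9) and $\alpha/\omega\le1/(1+h)$ give

$$
\alpha\ln R_r\le\frac\alpha\omega(X+1-\omega)=\frac\alpha\omega(k+1-s)\le\frac{2.178+1.85h}{1+h}\le2.178 .
$$

Thus $\Psi_r>-1.4>-\pi/2$. ∎

## 5. Transition from $n$ to $n+1$ pulses

The windows do not shrink as the pulse number grows. Let $\nu_*>0$ be the solution of

$$\frac{e^{2\nu_*}-1}{2\nu_*}=\frac{\Omega+1}{\Omega-1}.$$

**Theorem 2.** *For $\alpha\ge6/5$ there are constants $\xi_1<\xi_2$ and $n_0$ such that, for $n\ge n_0$, the windows of Theorem 1 can be chosen with endpoints*

$$
\sqrt{S_i}=\frac{(g-1)\sqrt{J-2}}{2\Omega\nu_*}\big(2\pi n+\xi_{1,2}+o(1)\big),\tag{14}
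$$

*where $o(1)$ depends only on $\alpha$ and $n$ and tends to $0$ as $n\to\infty$. For $\alpha=6/5$ one can take $\xi_2-\xi_1>2\pi/3$.*

*The constants $\delta_0,\ell_0,C_0$ can also be chosen so that, for $n_0\le n<M$, windows $n$ and $n+1$ are separated by an interval on which the saddle-node has no homoclinic orbit and coexists with a periodic orbit.*

*Proof.* Set

$$
v_0=\Omega-1,\qquad x_*=v_0e^{\nu_*},\qquad\mu=\frac{x_*^2-\alpha^2}{2x_*},\qquad f(\psi)=\mu\psi+\sin\psi .
$$

As in Steps 1 and 5, $e^{\nu_*}<3.6$ and $k=x_*-v_0\in(1.4,2)$. The bound $k<2$ gives $\mu<1$. We also have

$$\mu=k-1+\frac{k(2-k)}{2x_*}>\frac12.$$

This is clear if $k\ge1.5$. If $k<1.5$, then (8) gives $v_0<0.75$, so $\mu>0.4+0.75/4.5$.

*Asymptotics of the release.* Define $\Theta_*(h)$ by $A(\Theta_*)=2s$. The product $\sigma\Theta_*$ is smooth at $h=0$. Hence $\Theta_*$ is monotone for small $h$, and

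$$\Theta_*=\Omega\nu_*/h+\text{const}+O(h).\tag{15}$$

For bounded $\Theta-\Theta_*$, Eq. (7) gives

$$
W=\frac{2x_*}{v_0}\big[\mu\Theta_*-f(\Theta)\big]+O(h).\tag{16}
$$

There is no zero much earlier. Indeed, $\Theta(2s-A)$ is concave, tends to $4\pi$ at $\Theta=2\pi$, and is large at $\Theta_*-C$ when $C$ is large. Between these two points it exceeds the last term of (7), which is at most $7.2+o(1)$ in modulus. As in Step 4, $W$ has no local minimum in $(0,2\pi]$.

Call $\psi\in(-\pi,\pi)$ *admissible* if $f'(\psi)>0$ and $f<f(\psi)$ on $(-\infty,\psi)$. Suppose $\Theta_*=2\pi n+f(\psi)/\mu$ with $\psi$ admissible. By (16), the release is regular for large $n$ and occurs at $2\pi n+\psi+o(1)$. The landing phase tends to

$$
\Psi_*(\psi)=\frac\pi2+\arg(1+x_*e^{i\psi})-\alpha\ln\frac{|1+x_*e^{i\psi}|}\Omega .
$$

The convergence is uniform on compact sets of admissible phases. The condition $f'>0$ is equivalent to $R>1$, so (5) shows that $\Psi_*$ increases with $\psi$ there.

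*The windows.* The phase $-\pi/4$ is admissible, because $\mu d+\sin(d+\pi/4)>1/\sqrt2$ for every $d>0$. For $d\le3\pi/4$ this is immediate from $\mu>1/2$. For larger $d$ it follows from (13) with $c_1=1/2$, $c_2=1$. The estimates of Step 5 hold at $h=0$ with $X=x_*$, and give $\Psi_*(-\pi/4)\in(-\pi/2,\varphi_s)$.

Both properties persist on an interval $[\psi_1,\psi_2]\subset(-\pi/2,0)$ around $-\pi/4$. For these phases there are $n$ pulses, as in Step 3, since $x_*<\Omega+1$. Part (a) of the Proposition and (15) give (14), with

$$\xi_2-\xi_1=\big(f(\psi_2)-f(\psi_1)\big)/\mu .$$

*The gaps.* Every phase between $\psi_2$ and $\arccos(-\mu)$ is admissible. At the latter value $R=1$ and $\Psi_*>\pi/2$. Hence $\Psi_*\in(\varphi_s,\pi/2)$ on an interval of admissible phases, and part (b) applies. On this interval $f$ lies between $f(\psi_2)$ and $f(\psi_1+2\pi)$, so the gap lies between the two windows.

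*The case $\alpha=6/5$.* Here $\nu_*\approx1.264$, $x_*\approx1.989$, $\mu\approx0.632$ and $\varphi_s\approx0.695$. Take $[\psi_1,\psi_2]=[-1.2,-0.2]$. The preceding local maximum of $f$ is about $-1.77$, below $f(-1.2)\approx-1.691$, so these phases are admissible. Their landing phases run from about $0.17$ to about $0.664<\varphi_s$. Finally $f(-0.2)\approx-0.325$, so $(\xi_2-\xi_1)/2\pi>0.34$. ∎

## 6. Discussion and Conclusion

The double pulses on the saddle-node line belong to a sequence that continues to every pulse number. The count is set by the time needed to empty the carrier store, measured in beat periods. At $\alpha=1.2$ and large $n$, one pulse is added each time $\sqrt{S_i}$ increases by about $1.59\,(g-1)\sqrt{J-2}$. Whether the laser relocks afterwards depends on the phase of the beat at the release. This produces the alternation of windows and gaps, of which the single and double pulse segments and the tooth between them in [5] are a natural counterpart.

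The theorems cover the values of $\alpha$ and $P/B$ used in [5], but they are asymptotic in $g-1$, $\eta/(g-1)$ and $\eta B$. The thresholds are not explicit and depend on $M$, and we make no claim for the value $\eta B\approx1.7$. We have not resolved the folds and period doublings inside the gaps. Our count refers to intensity pulses and need not equal the number of $2\pi$ phase slips, because the early turns of (6) may not surround the origin.

## Appendix: proof of the Proposition

We use Fenichel's theorem [13]. A compact normally attracting critical manifold of a slow–fast system persists together with its stable fibres, and the flow on it converges to the reduced flow in $C^r$ for any fixed $r$. The third step adapts the standard penalisation argument for reflected equations (see, for example, [14]).

**1. The orbit at $\varepsilon=0$.** Extend (3) to all $z\ne0$. It consists of (5) and

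$$
\kappa R'=-\frac g2\,R\,\frac{R^2-1}{R^2+b}+\kappa(hR+\cos\varphi),\qquad g=1+2\kappa h .
$$

For small $\kappa$ there is an attracting invariant circle, with

$$
R=1+\kappa(1+b)(h+\cos\Psi)+O(\kappa^2),\qquad\Psi'=D-\Omega\cos(\Psi-\varphi_s)+O(\kappa)
$$

and remainders controlled in $C^2$. At a value $D=\Omega+O(\kappa)$, depending smoothly on $h$, the circle therefore carries a single equilibrium. It is a nondegenerate saddle-node near $\varphi_s$, unfolded generically by $D$, and it has $R>1$.

The outgoing branch stays in $R>1$ until it crosses $R=1$ transversally at $\varphi=\pi/2+\beta+O(\kappa)$. At that point $R'=h+\cos\varphi<0$. Continue it by (4), starting from $Z=0$. Initially $1-R^2$ vanishes, has a positive derivative, and has a second derivative close to $2sv>0$. So $Z>0$ on an initial interval whose length is independent of $\kappa$ and $\ell$. By continuous dependence, the orbit then stays close to (6), with $Z>0$, until $Z$ vanishes transversally near the release.

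From there continue by (3). The modulus decreases to $1+O(\kappa)$ in a time $O(\kappa|\ln\kappa|)$, during which $\Psi$ changes by $o(1)$. The orbit then follows the invariant circle. It cannot reach $R=1$ while $\cos\varphi>-h$, because $R'>0$ on that arc. In case (a) it therefore converges to the saddle-node along the centre direction.

We call this concatenated orbit $\Gamma$, and now fix $\kappa$.

**2. The equilibrium for $\varepsilon>0$.** The carrier equation is

$$
\varepsilon m'=1-|z|^2-\varepsilon\ell m+\frac{(|z|^2+b)(|z|^2+2b)}{m+|z|^2+b}.\tag{17}
$$

For $\varepsilon=0$ and $|z|>1$, the right side is decreasing in $m\ge0$ and has the simple zero

$$m_0(z)=\frac{(1+2b)(|z|^2+b)}{|z|^2-1}.$$

The reduced flow on $m=m_0(z)$ is (3). By Fenichel's theorem the saddle-node persists at a nearby value of $D$, smoothly in $h$, with two negative eigenvalues. Its local outgoing branch and its strong stable manifold converge as $\varepsilon\to0$. Orbits that enter a fixed compact part of the open attracting half-neighbourhood return to it along the centre direction.

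**3. Convergence to $\Gamma$.** Start on the local outgoing branch and consider a fixed time interval $[0,T]$. The half-space $Z\ge0$ is invariant. In it,

$$0<u\le2,\qquad R'\le hR+1,\qquad 0\le uZ\le\varepsilon(|z|^2+2b).$$

The functions $(z,Z)$ are thus uniformly bounded and uniformly Lipschitz.

Take any sequence $\varepsilon\to0$ along which $h$ and $\ell$ converge. Along a subsequence, $(z,Z)$ converges uniformly and $u$ converges weak-$*$ in $L^\infty$ to some $\bar u\ge0$. The limit satisfies the differential equations in (2), with $\bar u$ in place of $u$, and $\bar uZ=0$.

On the set $\{Z>0\}$ the limit solves (4). Almost everywhere on $\{Z=0\}$ we have $Z'=0$, and hence

$$\bar u=\frac{|z|^2-1}{|z|^2+b},\qquad|z|\ge1.$$

These facts determine the limit.

- While $|z|>1$, $Z$ cannot leave zero, since $Z'<0$ wherever $Z>0$. The limit then solves (3).
- At the entry point of Step 1, $R'\le hR+\cos\varphi<0$, so $R<1$ immediately afterwards. There the set $\{Z=0\}$ has measure zero. The limit solves (4), and continues to do so up to the release.
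- At the release $|z|>1$, and the first case applies again.

Every subsequential limit is therefore $\Gamma$. The convergence is uniform on $[0,T]$ and in the parameters.

After the release, $|z|^2\ge1+c$ for some $c>0$ on the interval considered. By (17), $Z'\le-c/2$ whenever $m$ exceeds a fixed constant. Since $Z\to0$ there, $m$ becomes bounded within a time $o(1)$, and (17) then drives it to $m_0(z)$.

In case (a), choose $T$ so that $\Gamma(T)$ lies in the attracting half-neighbourhood of Step 2. For small $\varepsilon$ the true orbit enters it as well, and is a central homoclinic orbit. Outside $[0,T]$ it stays near the equilibrium. This proves (a).

**4. Case (b).** Let $R_1>1$ be the radius of the invariant circle of Step 1 at $\varphi=\pi/2$. Consider the rectangle

$$
\Sigma=\{\varphi=\pi/2,\ |R-R_1|\le(R_1-1)/2,\ 0\le m\le m_1\},
$$

where $m_1$ exceeds $m_0(z)$ for these values of $z$.

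Orbits of (3) starting from these values of $z$ approach the circle at a rate of order $1/\kappa$, so Step 1 applies to them. They land between $\varphi_s$ and $\pi/2$, and then cross $\varphi=\pi/2$ transversally at a distance $o(\kappa)$ from the circle. Step 3 holds uniformly for initial points in $\Sigma$. For small $\varepsilon$, this crossing therefore defines a continuous map of $\Sigma$ into itself.

Brouwer's theorem gives a fixed point, and hence a periodic orbit. The outgoing branch passes through $\Sigma$, so it returns to $\Sigma$ infinitely often and is not homoclinic. ∎
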